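# Optimal elimination of spiral waves by a sawtooth force for the Aliev-Panfilov model with slow recovery

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a spatially uniform sawtooth force eliminates generic wave patterns of the Aliev-Panfilov model with slow recovery, in any dimension and for any number of spirals. The critical amplitude is found in closed form, $F_c\simeq0.0594$. It is optimal among forces that last at most one unit of the slow time. A brief force, whether a single shock or a fast sinusoid, needs an amplitude 2.55 times as large. The sawtooth works by turning every wave back into a wave front.

---

Ventricular fibrillation is associated with spiral chaos in cardiac tissue, and the shocks used against it are harmful. It is therefore important to know how weak a stimulus can be and still remove every wave. Weak impulses [1], long pulses [2] and subthreshold currents [3] have been applied to excitable media. Energy has been reduced by biphasic shocks [4], pulse sequences [5] and numerically optimized signals [6]. Stimuli have also been designed from the state of the medium [7]. These results rest on experiments, simulations or formal arguments.

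Sakaguchi and Fujimoto [8] eliminated a chaotic state of the Aliev-Panfilov model numerically with three periods of a uniform sinusoid, and found that the critical amplitude depends on the period. The closest analytical work is the formal fast-slow theory of a single shock [9,10], which must excite all resting tissue in which a front can advance. The view of defibrillation as an interchange of fronts and backs also appears in Refs. [7,11]. In this paper, we prove a sharp single-shock threshold for slow recovery. We then show that a sawtooth lowers it by 61% and that no force of comparable duration does better.

The model [12] is
$$
\begin{aligned}
\partial_te&=\nabla^2e+f(e,r)+I(t),& f&=e[\phi(e)-r],\\
\partial_tr&=\delta\,G(e,r),& G&=\sigma(e,r)[g(e)-r],
\end{aligned}\tag{1}
$$
where $\phi=K(e-a)(1-e)$, $g=Ke(1+b-e)$ and $\sigma=\epsilon+\mu_1r/(\mu_2+e)$. We take the values of Ref. [8]: $K=8$, $a=b=0.1$, $\epsilon=0.01$, $\mu_1=0.11$, $\mu_2=0.3$. (The equation printed there omits a factor $e$ in the cubic term.) That paper has $\delta=1$, and we let $\delta\to0$. The slow variables are $X=\delta x$ and $\tau=\delta t$, and $X$ lies in a torus of any size and dimension $n$. No-flux boxes are included by reflection.

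Let $e_*\in(-0.01,0)$ solve $g(e)=-(0.3+e)/11$, and put $r_*=g(e_*)>-0.028$. For $|I|\le0.2$, the rectangle $-0.2\le e\le1.1$, $r_*\le r\le2.42$ is invariant. Indeed, on $r=r_*$ both factors of $G$ have the sign of $e-e_*$, and the other three sides are checked by substitution. All data are taken in this rectangle. If $I=0$ and $e\le0.05$ everywhere, then $\phi(e)-r<-0.35$. In that case $e$ decays exponentially and $r\to0$.

The cubic $f(\cdot,r)+I$ has real roots $e_-\le e_0\le e_+$ for $r_{\rm on}(I)\le r\le r_{\rm off}(I)$. The two *folds* $r_{\rm on}$ and $r_{\rm off}$ are the local minimum and maximum of $\phi(e)+I/e$ on $e>0$, and both increase with $I$. We set $r_{\rm on}=-\infty$ for $I\le0$. Only the excited root $e_+$ exists below $r_{\rm on}$, and only the resting root $e_-$ exists above $r_{\rm off}$.

Put $m=(1+a)/3$. At fixed $r$, the excited state invades the resting state with speed $c=6(m-e_0)$. This speed is positive exactly when $r$ is below the stall level
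$$
r_s(I)=K(2m^2-a)+I/m\simeq1.351+I/m .
$$
An interface is a *front* if $c>0$ and a *back* if $c<0$.

We define two amplitudes by
$$
r_{\rm off}(-F_s)=r_s(0),\qquad r_{\rm off}(-F_c)=r_s(F_c).
$$
At $r=r_s(0)$, $f$ is odd in $e-m$, with extreme values $\pm2Km^3/3\sqrt3$. Hence $r_{\rm on}(F_s)=r_s(0)$ as well. For $F_c$, write the double root as $my$ and put $j=F_c/Km^3$. The double-root conditions are $j=6y-3y^2-2$ and $y^3-3y+1=0$, with $y>1$. Thus
$$
F_s=\frac{2Km^3}{3\sqrt3}\simeq0.1518,\qquad
F_c=Km^3(6y-3y^2-2)\simeq0.0594,\qquad y=2\cos\frac{2\pi}9 .\tag{2}
$$

A *wave pattern* is a family of initial data with the usual structure of the singular limit [13]:

- **(W1)** $r$ converges uniformly to a Lipschitz function $\rho_0(X)$.
- **(W2)** There is a closed set $E\subset\{\rho_0\le r_{\rm off}(0)\}$ outside which $e\to0$ locally uniformly. Each $X\in E$ is a limit of centers of balls, of radius $\delta^{-1/4}$ in $x$, on which $e\to e_+(\rho_0(X),0)$ uniformly.

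The shape of $E$ and the number of spirals are unrestricted. A pattern is *eliminated* if there is $\tau_1$ such that, for all small $\delta$, the force is off and $e\le0.05$ everywhere from $t=\tau_1/\delta$ on. It *survives* if, for every $\tau>0$ and all small enough $\delta$, $\max e>m$ at $t=\tau/\delta$.

**Theorem 1.** *Let $|I|\le F$. Some wave pattern on a sufficiently long ring survives in each of the following cases.*

*(a) $F<F_c$, the force vanishes for $t>1/\delta$, and $I(\tau/\delta)$ converges to a piecewise Lipschitz function $J(\tau)$, locally uniformly away from finitely many instants.*

*(b) $F<F_s$, and the force has any waveform and lasts a time $o(1/\delta)$.*

**Theorem 2.** *Let $s=\ln(1/\delta)$ and $T=\theta/\delta$ with fixed $\theta\ge1$. Apply the sawtooth*
$$
I(t)=F\left[1-2\,{\rm frac}\left(\frac{t-s}{T}\right)\right]\tag{3}
$$
*for $0\le t\le s+T/2$, and then switch it off. Each wave pattern, in any dimension, is eliminated for all $F\in(F_c,0.08]$ outside a countable set that depends on the pattern.*

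**Theorem 3.** *Apply $F\sin(2\pi t/T)$ for a fixed number of whole periods, where $T\to\infty$ and $\delta T\to0$. Each family of data satisfying (W1), with arbitrary $e$, is eliminated for all $F\in(F_s,0.2]$ outside a countable set that depends on $\rho_0$.*

For $\theta<2$, the force (3) belongs to the class in Theorem 1(a), so $F_c$ is optimal in that class.

The mechanism is as follows. The trough of the sawtooth removes all excitation above the level $r_{\rm off}(-F)$. The jump then lifts the stall level above it. Every interface becomes a front, so no spiral tip remains. The main difficulty is to prove that no new tip appears later.

We first study the slow motion of a cell, $\rho_\tau=G_\pm(\rho,J)$, where $G_\pm=G(e_\pm,\rho)$. On a branch with $e\ne0$ we have $g(e)-r=0.8-I/e$. This gives three facts.

- On $e_+$ we have $e>m$ and $\sigma>0.005$, so $G_+$ has a positive lower bound.
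- Let $0\le I\le0.08$ and $r\ge r_s(I)$. Then $f(0.04,r)+I<0$, so $0\le e_-<0.04$. Hence $r-g>1.01$, $\sigma>0.446$ and $G_-<-0.45$.
- On the lower fold, $I=8e^2(1.1-2e)$. For $I\le0.08$ this gives $e<0.11$ and $I/e<0.78$, so $G_->0$.

Call $J$ a *ramp* if $0\le J\le0.08$ and $-0.16\le J'\le0$. The zero function is a ramp. Since $0.16/m<0.45$, there is $\gamma>0$ such that, under any ramp,
$$
\begin{aligned}
&\text{on }e_+:&&\rho-r_s(J)\text{ and }\rho-r_{\rm off}(J)\text{ grow at rate}\ge\gamma;\\
&\text{on }e_-:&&r_s(J)-\rho\text{ and }\rho-r_{\rm on}(J)\text{ each grow at rate}\ge\gamma\text{ while}\le\gamma .
\end{aligned}\tag{4}
$$
So an excited cell reaches its fold within a bounded time $\tau_A$, and a resting cell never reaches its fold. At distance $d$ from a fold, the Lipschitz constant of $G_\pm$ is $O(d^{-1/2})$, which is integrable in time by (4). Therefore $\rho$ is Lipschitz in its starting value and starting time.

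Next, we consider the motion of interfaces. We regard $r$ as a given coefficient and apply scalar comparison to $e$. The barriers are of the classical type [14], also used for interface limits of related systems [15]. We work along a sequence $\delta\to0$ with $I\to J$ uniformly. When an argument starts at $\tau=0$, we require that $I=J(0)+o(1)$ during a preceding time in $t$ that tends to infinity.

We say that the *phase* $\pm$ holds in an open set of $(X,\tau)$ if, locally uniformly there, $r$ converges to a continuous $\rho$ off the fold of $e_\pm$ and $e\to e_\pm(\rho,J)$. "Just after $A$" means in a layer $A(X)<\tau<A(X)+h(X)$, with $h$ positive and continuous. Three tools are used repeatedly.

*Locality.* Suppose $|r-\rho|\le\eta$, with $\rho$ constant, on a cube of half-side $R$ in $x$. At its center, $e$ lies between the solutions of $\dot w=f(w,\rho)+I\pm2\eta$ that bound it initially on the cube, up to an error $C\exp(Ct-R)$. This follows by comparison with $C\exp(Ct-R)\sum_i\cosh x_i$.

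*Tracking.* Let $\rho$ solve a branch equation. Suppose that $r$ stays close to $\rho$ and that $e$ stays in a compact part of the basin of the simple root $e_\pm$. Let $u$ and $q$ be the upper limits of $|e-e_\pm(\rho,J)|$ and $|r-\rho|$ along points tending to $(X,\tau)$. Locality gives $u\le Cq$, and Fatou's lemma gives $q(\tau)\le q(\tau_0)+C\int_{\tau_0}^\tau(u+q)$. If $q$ vanishes initially, Gronwall's inequality shows that the phase holds.

*Radial barriers.* The interface profile solves $\Phi'=Q_0(\Phi)$, with $Q_0=2(e-e_-)(e_+-e)$. It satisfies $|\Phi''|\le C\Phi'$, and $\Phi'$ decays exponentially. So replacing its planar argument by $\pm(\sqrt{1+|x|^2}-R(t))$ costs an error $O(1/R)$ in the equation. A small constant shift of $I$ absorbs this error.

We state the first lemma for backs. The *old* phase is $+$, the *new* phase is $-$, and $v=-c$. We put $v=-\infty$ where only the old root exists. Parts (a) and (b) also hold for fronts, with $v=c$, by the reflection $e\mapsto2m-e$.

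Given $v_0>0$, let $\mathcal K$ be the compact set of $(\rho,J)$ with three real roots and $v\ge v_0$. Given $\beta>0$, we pass to a subsequence along which the sets $\{(X,\tau):e\le e_-(r,I)+\beta\}$ converge locally, in the Hausdorff sense, to a closed set $S$. For small $\beta$, $S$ does not meet the old phase.

**Lemma 1.** *There are $\beta,\nu,\eta_0>0$, depending only on $v_0$, with the following properties.*

*(a) Let $(\rho,J_0)\in\mathcal K$ and $0<\eta\le\eta_0$. Suppose $|r-\rho|+|I-J_0|\le\eta$ in a neighborhood $N$ of $P\in S$. The forward cone from $P$ with speed $v-C\sqrt\eta\ge v-\nu$ lies in $S$ while it stays in $N$. In its interior, $e\le e_-+C\eta+o(1)$. Away from the fold, $\sqrt\eta$ can be replaced by $\eta$.*

*(b) Suppose $r\to\rho<r_{\rm off}(J)$ along all points tending to $P=(X,\tau)$. Let $w>\max(v,0)$. If $(\rho,J)\in\mathcal K$ and $P\notin S$, the value $w=v-2\nu$ is also allowed. For all small $h$, if the old phase holds at time $\tau-h$ on the closed ball of radius $wh$ about $X$, then it holds at $P$.*

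*(c) Under a ramp, if an excited cell reaches its fold at $P$, with $(\rho,J)\in\mathcal K$, then $P\in S$.*

*Proof.* (a) By locality, $e$ lies between $e_-$ and $e_+$ up to $O(\sqrt\eta)$. Raise $J_0$ by a small fixed amount, much larger than $\eta_0$. The radial profile of this cubic, with a large initial radius that grows at speed $v_0/2$, is a supersolution. It lies above $e$ provided $e$ is close enough to $e_-$ on a fixed large ball.

This condition holds at the points approximating $P$ when $\beta$ and $\eta_0$ are small. Otherwise, parabolic compactness would give a solution $e\ge e_-$ of a frozen equation on $t\le0$ that touches $e_-$ at the origin without being constant. That contradicts the strong maximum principle.

Inside the resulting cone, $e$ is in the basin of $e_-$, and locality gives $e\le e_-+C\eta+o(1)$. Now restart from a ball of fixed size in $X$ inside this cone, arbitrarily near $P$, with $J_0$ raised by only $C\eta$. The new barrier has speed $v-O(\sqrt\eta)$, or $v-O(\eta)$ away from the fold. Finally, decrease $\eta_0$ so that $C\eta_0<\beta$ and $C\sqrt{\eta_0}\le\nu$, where $\nu$ is chosen in (b).

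(b) If only $e_+$ exists, use locality and tracking. Otherwise lower $I$ slightly. The radial profile on a ball that shrinks at a speed slightly below $w$ is a subsolution. It keeps $e$ near $e_+$ in a cone containing $P$, and tracking gives the phase.

If $P\notin S$, then $e>e_-+\beta/2$ near $P$, and we can use a slower barrier. The cubic equals $4(e-e_0)Q_0$. A profile with $\Phi'=Q(\Phi)$ and speed $w'$ is a subsolution wherever $w'+Q'+4(e-e_0)Q_0/Q\ge0$. Take
$$
Q=(1-k)Q_0,\qquad k=\kappa(e-e_-)^{-4},\qquad \kappa\ll\beta^4 .
$$
Since $v=2(2e_0-e_--e_+)$, we find for $e\ge e_-+\beta/2$ that
$$
Q'+\frac{4(e-e_0)}{1-k}=-v+2k(3e_+-e_--2e_0)+O(k^2).
$$
Here $3e_+-e_--2e_0\ge e_+-e_-\ge v/2$. So the right side is at least $-v+4\nu$, for some $\nu\in(0,v_0/4)$ that is uniform on $\mathcal K$. The profile runs from $e_-+\kappa^{1/4}$ to $e_+$, and it can touch the solution only where this inequality holds. It is therefore a barrier at speed $v-3\nu$.

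(c) Put $z=r-r_{\rm off}(J)$, and let $e_f$ and $e_-$ be the double and simple roots at the fold. Then
$$
f+J=-8(e-e_-)(e-e_f)^2-ez .
$$
Testing $\delta\,\partial_\tau e-\delta^2\nabla_X^2e=f+I$ shows that this function tends to zero weakly.

Suppose $P\notin S$. Take a cylinder of height $h$ above $P$, so thin that $|z|\le h^2$ on its base. Let $\langle\cdot\rangle$ denote subsequential limits of averages over it. In the cylinder, $|z|\le Ch$ and $e-e_-\ge\beta/2$. Hence $\langle ez\rangle\le0$ and $\langle(e-e_f)^2\rangle\le Ch$.

On the other hand, $z_\tau\ge G\ge\gamma-C|e-e_f|-Ch$, so $\langle z\rangle\ge\gamma h/2-Ch^{3/2}$. It follows that $\langle ez\rangle\ge e_f(P)\langle z\rangle-Ch^{3/2}>0$ for small $h$, a contradiction. ∎

The proof of (b) also shows that a phase present on an open set at $\tau=0$, off its fold, holds just after $\tau=0$.

Let $B(X)$ be the time at which a phase first fails at $X$. This function is lower semicontinuous. By (b), a failure off the fold has a *predecessor*: for every allowed $w$ and all small $h$, there is $X'$ with
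$$
|X'-X|\le wh,\qquad B(X')\le B(X)-h .\tag{5}
$$
In particular, a phase persists in any region whose initial and lateral boundaries are lined by that phase, provided no cell reaches its fold. An earliest failure would contradict (5).

**Lemma 2.** *Let $J$ be a ramp and $V$ an open subset of the torus. Let $A\ge0$ be Lipschitz on $\overline V$ and vanish near $\partial V$. Suppose that either phase, called old, holds just after $A$ in $V$, with Lipschitz starting values of $\rho$. Suppose that the points of $\partial V\times\{0\}$ have $v>0$ and lie in $S$ for every $\beta$. Let $B$ be the failure time, with $B=0$ outside $V$.*

*If $B$ is finite somewhere, then it is finite and Lipschitz, with a constant independent of the subsequence. The new phase holds just after $B$ on $\overline V$.*

*Proof.* Continue $\rho$ along the old branch, past $B$ and up to the fold. This field is locally Lipschitz and depends only on the data. Put $M=\rho-r_s(J)$ for backs and $M=r_s(J)-\rho$ for fronts. By (4), $M_\tau\ge\gamma$ wherever $M\le\gamma$, and that set is bounded in time. Let $\Lambda$ be a Lipschitz constant of $M$ near it.

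We first show that the interface cannot stall. Choose $M_0\in(0,\gamma)$ small, and below the values of $M$ on the old fold and on $\partial V\times\{0\}$. Suppose that the minimum of $M$ on $\{X\in\overline V,\ \tau\ge B(X)\}$ is below $M_0$. It is attained at a point $(X,B(X))$ with $X\in V$, where $v\le CM_0$. Apply (5) with $w=2CM_0$. The value of $M$ at $(X',B(X)-h)$ is smaller by at least $(\gamma-2C\Lambda M_0)h>0$, which is impossible. Hence $v\ge v_0>0$ on the graph of $B$. The constant $v_0$ depends only on the data, so we may fix $\beta$, $S$ and the subsequence before defining $B$.

We now show that each failure is a complete switch. Let
$$
\hat B(X)=\inf\{\tau>A(X):(X,\tau)\in{\rm int}\,S\}.
$$
This function is upper semicontinuous, and $\hat B\ge B$. By Lemma 1(a), $\hat B(X)=B(X)$ whenever $(X,B(X))\in S$.

Fix a small $\ell>0$, and suppose that $\hat B\ge B+\ell$ somewhere. By semicontinuity, we can choose such an $X$ with the least $B(X)$. Then $P=(X,B(X))$ is not in $S$, so $X\in V$. Also $P$ is off the fold, by Lemma 1(c) for backs and by (4) for fronts.

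Thus (5) holds with $w=v(P)-2\nu$. By minimality, $S$ contains a point $(X',\tau')$ with $B(X')\le\tau'<B(X')+\ell$. For small $h$, lower semicontinuity gives $B(X')>B(X)-\ell$. Since $r_\tau$ is bounded, $r$ and $I$ differ from their limits at $P$ by at most $C\ell\le\eta_0$, near $X$ and for $|\tau-B(X)|\le3\ell$. The cone from $(X',\tau')$ with speed $v(P)-\nu$ therefore lies in $S$, and it contains $(X,\tau'+h)$ in its interior. This gives
$$
\hat B(X)\le\tau'+h<B(X')+\ell+h\le B(X)+\ell,
$$
a contradiction.

Hence $\hat B=B$, and the graph of $B$ over $\overline V$ lies in $S$. The cones from the graph give $B(X')\le B(X)+2|X'-X|/v_0$ for $X'$ near $X$. Together with lower semicontinuity, this makes $B$ finite and Lipschitz. The same cones keep $e$ near the new root just after $B$, and tracking gives the new phase. ∎

This proof is causal, so it applies up to any finite time for which the hypotheses are known. It then also applies on a half-line, provided that the part of it with $A$ below that time is bounded.

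We now turn to one dimension, where we must allow a general $J$.

**Lemma 3.** *Let $n=1$ and let $J$ be Lipschitz. Suppose that the old phase is present at $\tau=0$ on a sufficiently long interval $(X_0,Y)$, with Lipschitz $\rho$, and that $(X_0,0)\in S$ for every $\beta$. Let*
$$
\xi'=v(\rho(\xi,\tau),J),\qquad\xi(0)=X_0,
$$
*with $\rho$ continued along the old branch. Assume, for $0\le\tau\le1$, that $\xi'>0$ and that $\rho$ avoids its fold for $X\ge\xi$. Then the old phase holds for $\xi(\tau)<X<Y-C\tau$, and the new phase holds just after the passage of $\xi$.*

*Proof.* Here $v$ is Lipschitz. Take $\lambda$ large and then $\kappa$ small. The edges of the region $\xi(\tau)+\kappa\exp(\lambda\tau)\le X\le Y-\kappa-C\tau$ move inward faster than $v$. By (5), the region contains no earliest failure. Letting $\kappa\to0$ proves the first claim.

Next, consider the curve that reaches $\xi(\tau)$ with the delay $D=\kappa\exp(\lambda\tau)$. It starts in $S$, by Lemma 1(a). Along it, $r$ and $I$ differ by $O(D)$ from their undelayed values. Its speed is $v/(1+\lambda D)$, which is below $v-CD$ when $\lambda$ is large. So Lemma 1(a) keeps it in $S$. Let $\kappa\to0$ and conclude as in Lemma 2. ∎

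*Proof of Theorem 1.* For (a), put $r_b=r_s(F_c)=r_{\rm off}(-F_c)\simeq1.513$. For $|I|\le F<F_c$ we have
$$
r_{\rm on}(I)\le\phi(0.09)+0.06/0.09<0.6,\qquad 1.18<r_s(I)<r_b<r_{\rm off}(I).
$$
Since $e_+>m$, we have $G_+<0.26$ for $r\le r_b$. For $r\ge0.6$, substitution gives $-0.043<e_-<0.09$. Hence
$$
G_-\ge-(0.01+0.43r)(r+0.4)\ge-0.75r^2,
$$
and $G_-<0$ for $r\ge1.15$. During one unit of $\tau$, a resting cell that starts at $r\ge1.15$ therefore stays above $0.61$. An excited cell that starts at $r\le1.15$ stays below $1.41$.

Take $E=[0,L_0]$ on a ring of length $L$, with $L_0$ and $L-L_0$ large. Let $\xi(\tau)=\int_0^\tau|c(r_b,J)|\,d\tau'$. For $0\le\tau\le1$, define $\rho_0(\xi(\tau))$ as the value from which an excited cell reaches $r_b$ at time $\tau$. This is a decreasing Lipschitz function of $X$, with values in $[1.25,r_b]$. Continue $\rho_0$ down to $1.15$, keep it constant on a long arc around $L_0$, and let it rise to $r_b$ as $X\to L$.

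By Lemma 3, the back moves along $\xi$, always at the level $r_b$. The front also moves to the right, at a level below $1.15$. All excited cells have $r\le r_b<r_{\rm off}(-F)$, and all resting cells have $r>r_{\rm on}(F)$. So no other switch occurs.

At each exceptional instant, apply locality with the constant forces $\pm F$. It shows that no cell away from the interfaces changes phase, so we can restart Lemma 3. At $\tau=1$, the ring carries one front and one back moving in the same direction.

For (b), choose levels with $r_{\rm on}(F)<r_f<r_s(0)<r_b<r_{\rm off}(-F)$. Let $\rho_0$ range between them, with $r_b$ at the back and $r_f$ at the front. By locality, the force switches no cell, and we reach a state of the same kind.

From then on $J=0$. Unroll the ring, and suppose that the front has a long resting arc ahead of it, with Lipschitz $\rho$. Along the front, $M'\ge\gamma-\Lambda v$ when $M$ is small, and $v\le CM$. So its speed stays positive. Lemma 3 advances it for one unit of time and gives a Lipschitz activation time $A$.

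Apply Lemma 2 on the half-line to the right of the initial back. The cells return to rest at a Lipschitz time $B\le A+\tau_A$. By (5), they stay at rest until the front returns. The excitation is thus confined to an arc of length $L_0+C$ behind the front, with $C$ independent of $L$. For large $L$, the front again has a long resting arc ahead of it.

By induction, the pulse persists up to any given $\tau$. Every sequence $\delta\to0$ has a subsequence with this property, so the pattern survives. ∎

Planar waves extend Theorem 1 to tori of any dimension. We now consider elimination in two and more dimensions.

**Lemma 4.** *Let $J$ be a ramp that vanishes after a finite time, and let $r\to\rho_0$ uniformly at $\tau=0$, with $\rho_0$ Lipschitz. Suppose that there is a closed set $E_1$ such that:*

- *outside $E_1$, $\rho_0>r_{\rm on}(J(0))$ and $e\to e_-$ locally uniformly;*
- *the points that are limits of points with $e\to e_+$ are dense in $E_1$;*
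- *$\rho_0<r_s(J(0))$ on $E_1$.*

*Then the pattern is eliminated.*

*Proof.* If $E_1$ is empty, the resting phase persists by (4) and (5). Otherwise, apply Lemma 2 to fronts, with $V$ the complement of $E_1$ and $A=0$. We obtain a bounded Lipschitz activation time $A_1$ that vanishes on $E_1$. The excited phase holds just after $A_1$. On $E_1$ this follows from tracking and Lemma 1(a), or from locality where $e_+$ is the only root.

Apply Lemma 2 again, now to backs, with $V$ the whole torus and $A=A_1$. All cells return to rest at a Lipschitz time $B\le A_1+\tau_A$. By (4) and (5), the resting phase never fails afterwards. Thus $e\to0$ uniformly at any time $\tau_1$ later than both $\max B$ and the end of the force. This $\tau_1$ can be chosen independently of the subsequence, so the conclusion holds for all small $\delta$. ∎

*Proof of Theorem 2.* Put $r_1=r_{\rm off}(-F)$ and $r_2=r_{\rm on}(F)$. For $F_c<F\le0.08$ we have $r_2<r_1<r_s(F)$. The force is $-F+o(1)$ on $(0,s)$ and $F+o(1)$ on $(s,2s)$, while $r$ changes by $o(1)$. Since $s\to\infty$ and $s\ll\delta^{-1/4}$, locality determines the state at $t=2s$:

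- Tissue with $\rho_0>r_1$ is at rest.
- Tissue outside $E$ with $\rho_0>r_2$ is at rest.
- Tissue with $\rho_0<r_2$ is excited.
- The centers of the balls in (W2) with $\rho_0<r_1$ are excited.

Take
$$
E_1=\{X\in E:\rho_0\le r_1\}\cup\{\rho_0\le r_2\}.
$$
The points at which one of the inequalities is strict are dense in $E_1$, unless $r_1$ is a local minimum value of $\rho_0|_E$ or $r_2$ is a local minimum value of $\rho_0$. Each such value is the minimum over one of countably many basic open sets. Since $r_1$ and $r_2$ are strictly monotone in $F$, only countably many amplitudes are excluded.

Measured from $t=2s$, the force converges to $J=F\max(1-2\tau/\theta,0)$. This is a ramp, because $2F/\theta\le0.16$. Lemma 4 applies. ∎

*Proof of Theorem 3.* For $F>F_s$ we have $r_1<r_s(0)<r_2$. Near the last crest, the cubic has only the root $e_+$ wherever $\rho_0<r_2$. This lasts a time that tends to infinity, so by locality all such tissue becomes excited, whatever its initial $e$.

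Near the last trough, all tissue with $\rho_0>r_1$ falls to rest, and it stays there because $I\le0$ afterwards. Tissue with $\rho_0<r_1$ remains excited. A time $s$ after the force ends, Lemma 4 applies with $J=0$ and $E_1=\{\rho_0\le r_1\}$, unless $r_1$ is a local minimum value of $\rho_0$. ∎

These results have three limits. They require small $\delta$, with no explicit bound, so they do not cover $\delta=1$. They assume the structure (W1) and, for the sawtooth, (W2), which we have not derived from the chaotic dynamics. Also, Theorem 1 does not treat forces that last several beats, so it neither proves nor excludes the breathing resonance of Ref. [8].

The amplitude $0.036$ used there is below $F_c$, but it was applied to one pattern for 180 time units. In slow time, that force has $\int I^2d\tau\simeq0.12$. The sawtooth with $\theta=1$ and $F\simeq0.06$ has $\int I^2d\tau\to F^2/6\simeq0.0006$, although the two figures refer to different values of $\delta$.

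In summary, we have found the exact critical amplitudes for eliminating generic wave patterns by short uniform forces in the slowly recovering Aliev-Panfilov model. Brief forces need $F_s\simeq0.1518$, and a fast sinusoid attains this value. Forces that last up to one unit of slow time need only $F_c\simeq0.0594$, and the sawtooth attains it. Neither threshold depends on the size or dimension of the medium, or on the number of spirals.
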